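\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bX}{{\bm X}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bW}{{\bm W}}
\newcommand{\bG}{{\bm G}}
\newcommand{\ipot}{i_n^{\rm pot}}
\newcommand{\KL}{D_{\rm KL}}

\title{The mutual information of sparse spiked matrix estimation\\ from one convexity inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the variational formula of Barbier, Macris and Rush for the mutual information between a sparse rank-one matrix and its observation in gaussian noise. Both halves of the formula come from Kahane's convexity inequality, applied to one pair of covariances. The function $z\ln z$ gives the upper bound and the function $-z^s$ gives the lower bound. The argument needs no concentration of overlaps or free energies, no Nishimori identity and no adaptive interpolation path. It also yields a stronger statement. For a signal of dimension $n$ with $k$ non-zero components on average, the normalized error is $O(\sqrt{(\ln k)/k})$. The formula therefore holds whenever $k$ diverges, while the original theorem requires $k\ge n^{5/6+\varepsilon}$. The all-or-nothing transition of the minimum mean-square error follows for all diverging $k=o(n)$.
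\end{abstract}

\section{Introduction and setting}\label{sec:intro}

Sparsity is what makes many high-dimensional estimation problems solvable, and sparse principal component analysis is a standard model in which to measure how much it helps. In a Bayesian setting the answer is contained in the mutual information between signal and data, whose singularities locate the statistical phase transitions. Statistical physics predicts that this quantity is given by a one-dimensional optimization problem, the {\it replica formula}. Barbier, Macris and Rush \cite{BMR}, following \cite{BM01}, proved that the prediction remains correct when the fraction of non-zero components vanishes slowly enough with the dimension. The purpose of this paper is to prove their theorem by a much shorter route.

{\bf Setting:} The signal $\bX=(X_1,\dots,X_n)$, $n\ge2$, has i.i.d.\ components with law
$P_{X,n}=\rho_np_X+(1-\rho_n)\delta_0$. Here $p_X$ is a fixed probability measure on $[-S,S]$ with unit second moment, so that $S\ge1$. As in \cite{BMR}, the weights $\rho_n>0$ stay bounded away from $1$, and the case of interest is $\rho_n\to0$. In the {\it sparse spiked Wigner model} the data $\bW$ consists of
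\begin{align}\label{model}
W_{ij}=\sqrt{\frac{\lambda_n}{n}}\,X_iX_j+Z_{ij}\,,\qquad 1\le i<j\le n\,,
\end{align}
with independent standard gaussian noise variables $Z_{ij}$. The statistical transition takes place at signal strengths
\begin{align}\label{regime}
\lambda_n=4\gamma|\ln\rho_n|\,\rho_n^{-1}\,,\qquad \gamma>0\ \text{fixed}.
\end{align}
The main examples are the Bernoulli prior, $p_X=\delta_1$, and the Bernoulli-Rademacher prior, $p_X=\frac12(\delta_{-1}+\delta_1)$.

{\bf Background and related work:} For a prior that does not depend on $n$, the replica formula was first derived heuristically, see \cite{LKZ}. Krzakala, Xu and Zdeborov\'a \cite{KXZ} showed that it is an upper bound on the mutual information, by combining Guerra's interpolation \cite{Guerra} with the Nishimori identity. The lower bound is the difficult half. It has been proved by spatial coupling \cite{XXT}, the cavity method \cite{LM}, adaptive interpolation \cite{BM} and Hamilton-Jacobi equations \cite{Mourrat}. More general planted models can be treated with the Parisi formula as an input \cite{CI}. The proof of \cite{BMR} uses adaptive interpolation. It perturbs the model by a side channel, deduces concentration of the overlap from that of the free energy, and selects the interpolation path by solving a differential equation.

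The simplest proof known to us, and the closest to ours, is that of El Alaoui and Krzakala \cite{EK}. It is written for a fixed prior and a fixed signal strength. They take the upper bound from \cite{KXZ}. For the lower bound they split the configurations according to their overlap $m$ with the signal, and run a second interpolation, with parameter $q$, on each piece. Two concentration arguments, one for the noise and one for the signal, exchange the maximum over $m$ with the expectation. This gives a max-min formula. It is matched with the replica formula by choosing $q=|m|$ and treating $m<0$ with a third interpolation, between the prior and its symmetrization.

For binary signals the transition can also be located without the replica formula, by conditional second moment methods \cite{Banks,PWB}. In this way Niles-Weed and Zadik \cite{NWZ} proved the all-or-nothing phenomenon at every sub-linear sparsity, for signals with a prescribed number of non-zero components. These methods do not give the variational formula.

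{\bf Our contributions:}
\begin{itemize}
\item A self-contained proof of the main theorem of \cite{BMR} (their theorem 1), in which one comparison inequality gives both bounds. The whole argument is in appendix~\ref{app:proof}.
\item An explicit finite size error. It improves the rate of \cite{BMR} and extends the range of sparsities $\rho_n=\Omega(n^{-\beta})$ from $\beta<1/6$ to $\beta<1$.
\end{itemize}
The analysis of approximate message passing in \cite{BMR} is a separate result, which we do not revisit.

Here is the idea. Under pure noise, the likelihood ratio of a gaussian channel is an integral of normalized exponentials of a gaussian field. Kahane's inequality \cite{Kahane} says that convex functions of such an integral increase in mean when the covariance of the field increases pointwise. For the matrix channel, with its diagonal included, the covariance is $\frac{\lambda}{2n}(\bx\cdot\bx')^2$. For $n$ independent scalar channels of strength $\lambda q$ it is $\lambda q\,\bx\cdot\bx'$. The two are related by
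\begin{align}\label{square}
\frac{\lambda}{2n}(\bx\cdot\bx')^2+\frac{\lambda nq^2}{2}-\lambda q\,\bx\cdot\bx'=\frac{\lambda}{2n}(\bx\cdot\bx'-nq)^2\ge0\,.
\end{align}
Comparing the means of $z\ln z$ gives the upper bound at once. For the lower bound we replace the logarithm by a small power $z^s$. A small power is subadditive, so the sum over overlaps leaves the expectation with no appeal to concentration. It is concave, so the same comparison applies. It is multiplicative, so the result factorizes over the components, where negative overlaps are handled by H\"older's inequality. What remains is an estimate on one scalar channel.

The ingredients have earlier sources. The discretization of the overlap and the choice $q=|m|$ come from \cite{EK}, and the square in \eqref{square} is Guerra's. Absorbing a constant shift of the covariance into a log-normal factor is standard in the theory of multiplicative chaos, see \cite[lemma A.1]{GRV}. The use of small powers goes back at least to Gallager \cite{Gallager}, and Talagrand \cite{Talagrand} combined fractional moments with interpolation for spin glasses. We have not seen them assembled into a proof of the replica formula for this model.

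\section{Statistical phase transition}\label{sec:results}

Let $X\sim P_{X,n}$ and $Z\sim\mathcal N(0,1)$ be independent. The {\it potential} of the model is
\begin{align}\label{potential}
\ipot(q,\lambda,\rho)\equiv\frac\lambda4(q-\rho)^2+I_n(X;\sqrt{\lambda q}\,X+Z)\,,
\end{align}
where the index of the scalar mutual information $I_n$ recalls that the prior varies with $n$. We measure the error in the replica formula on the scale of the entropy of the support:
\begin{align*}
\Delta I_n\equiv\frac1{\rho_n|\ln\rho_n|}\Big|\frac1nI(\bX;\bW)-\inf_{q\in[0,\rho_n]}\ipot(q,\lambda_n,\rho_n)\Big|\,.
\end{align*}

\begin{thm}[Replica formula at any diverging support size]\label{thm:main}
Let $\lambda_n$ be given by \eqref{regime}. Whenever $n\rho_n\ge2$,
\begin{align}\label{mainbound}
\Delta I_n\le6\Big(4\gamma S^3+\frac1{|\ln\rho_n|}\Big)\sqrt{\frac{\ln(n\rho_n)}{n\rho_n}}\,.
\end{align}
In particular, if $\rho_n=\Omega(n^{-\beta})$ with $\beta\in[0,1)$, then $\Delta I_n\le C(\ln n)^{1/2}n^{-(1-\beta)/2}$ for a constant $C$ independent of $n$.
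\end{thm}

Theorem 1 of \cite{BMR} is the bound $\Delta I_n\le C(\ln n)^{1/3}n^{-(1-6\beta)/7}$ for $\beta\in[0,1/6)$. It follows from theorem~\ref{thm:main} because $(1-\beta)/2>(1-6\beta)/7$. A version for arbitrary signal strength is given in appendix~\ref{app:general}.

The formula determines the minimum mean-square error
$${\rm MMSE}_n\equiv\sum_{i<j}\EE\big[(X_iX_j-\EE[X_iX_j|\bW])^2\big]\,.$$
The trivial estimator has error close to $(n\rho_n)^2/2$, which fixes the normalization. In appendix~\ref{app:corollary} we deduce the following.

\begin{corollary}[All-or-nothing transition]\label{cor:mmse}
Suppose that $p_X$ is supported on finitely many points, that $\rho_n\to0$ and $n\rho_n\to+\infty$, and that $\lambda_n$ is given by \eqref{regime}. Then, with $\xi\sim p_X$,
\begin{align*}
\frac{I(\bX;\bW)}{n\rho_n|\ln\rho_n|}\to\cI(\gamma)\equiv\min_{t\in[0,1]}\Big\{\gamma(1-t)^2+\EE\min(2\gamma t\xi^2,1)\Big\}\,,
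\end{align*}
and $2(n\rho_n)^{-2}\,{\rm MMSE}_n\to\cI'(\gamma)$ wherever this derivative exists. For the Bernoulli and Bernoulli-Rademacher priors $\cI(\gamma)=\min(\gamma,1)$, so the normalized error tends to $1$ for $\gamma<1$ and to $0$ for $\gamma>1$.
\end{corollary}

\textbf{Remark 1: Earlier forms of the corollary.} The binary case is the transition found in \cite{BM01,BMR} for $\beta<1/13$, and in \cite{NWZ} for all sub-linear sparsities when the support size is prescribed. An analogous limit for discrete priors in generalized linear models was obtained in \cite{LBM}.

\textbf{Remark 2: Relation to the second moment method.} In essence, our lower bound controls the Kullback-Leibler divergence between the data and pure noise by a R\'enyi divergence of order $1+s$. The second moment method is the case $s=1$, where the gaussian integral is explicit. Kahane's inequality replaces that explicit computation when $s<1$, and the bound becomes sharp as $s\to0$.

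\appendix

\section{A general bound on the mutual information}\label{app:general}

The proof works at fixed $n$ and needs no relation between the parameters. From now on we write $\lambda$, $\rho$ and $P_X$ for $\lambda_n$, $\rho_n$ and $P_{X,n}$.

\begin{thm}[Finite size replica formula]\label{thm:general}
Let $\lambda>0$ and $\rho\in(0,1]$, and set $k\equiv n\rho$ and $\kappa\equiv S^3\lambda\rho$. If $k\ge2$, then
\begin{align*}
-6(1+\kappa)\sqrt{k\ln k}\ \le\ I(\bX;\bW)-n\inf_{q\in[0,\rho]}\ipot(q,\lambda,\rho)\ \le\ \frac\kappa4\,.
\end{align*}
\end{thm}

In the regime \eqref{regime} we have $\kappa=4\gamma S^3|\ln\rho|$, and dividing by $k|\ln\rho|$ gives \eqref{mainbound}. If $\rho=\Omega(n^{-\beta})$ with $\beta<1$, then $k<2$ for only finitely many $n$, and these are absorbed in the constant $C$. This proves theorem~\ref{thm:main}.

\textbf{Remark 3: Other scalings.} Theorem~\ref{thm:general} also contains the general form \cite[theorem 3]{BMR} of the original result. Suppose that $\lambda\rho$ is bounded below, let $\alpha>0$, and put $B\equiv\lambda^4/(n\rho^2)$. For $k\ge2$ we get
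$$|\ln\rho|\,\Delta I_n\le C\lambda\rho\,k^{-1/4}\le CB^{1/4}\le C\max\{n^{-\alpha},(n^{4\alpha}B)^{1/3}\}\,.$$
For $k<2$, both $I(\bX;\bW)/n$ and the infimum lie in $[0,\lambda\rho^2/4]$, so $|\ln\rho|\,\Delta I_n\le\lambda/(n\rho)$. Each of these bounds is at most the one stated there.

\section{Information theoretic analysis by convex comparison}\label{app:proof}

In this appendix we prove theorem~\ref{thm:general}.

\subsection{Likelihood ratios.}

Let $P\equiv P_X^{\otimes n}$. Given a bounded measurable map $u:[-S,S]^n\to\RR^d$ and a non-zero finite measure $\mu$ on $[-S,S]^n$, define the partition function
\begin{align*}
\cZ_u(\mu)\equiv\int d\mu(\bx)\,e^{u(\bx)\cdot\bG-\frac12\|u(\bx)\|^2}\,,
\end{align*}
where $\bG$ is a standard gaussian vector independent of $\bX$. Then $\cZ_u(P)$ is the density of the law of $u(\bX)+\bG$ with respect to that of $\bG$, evaluated at $\bG$. The Kullback-Leibler divergence $D(u)\ge0$ between these laws can be written as an expectation under either of them:
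\begin{align}\label{twoforms}
D(u)=\EE\big[\cZ_u(P)\ln\cZ_u(P)\big]=\EE\ln\cZ_u\big(e^{u(\cdot)\cdot u(\bX)}P\big)\,.
\end{align}
Each form will give one of the two bounds. By the definition of mutual information,
\begin{align}\label{ID}
I(\bX;u(\bX)+\bG)=\tfrac12\EE\|u(\bX)\|^2-D(u)\,.
\end{align}
We also use the log-normal variables $\Lambda_a\equiv e^{\sqrt{2a}Z-a}$, $a\ge0$, which satisfy
\begin{align}\label{lognormal}
\EE[\Lambda_a^p]=e^{p(p-1)a}\,,\qquad\EE[\Lambda_a\ln\Lambda_a]=a\,,\qquad\EE\ln\Lambda_a=-a\,.
\end{align}

For the scalar channel $\sqrt rX+Z$, the likelihood ratio and the divergence are
\begin{align*}
L_r(y)\equiv\int dP_X(x)\,e^{\sqrt rxy-\frac12rx^2}\,,\qquad\psi(r)\equiv\EE[L_r(Z)\ln L_r(Z)]\,,
\end{align*}
and the mutual information is $r\rho/2-\psi(r)$. Both terms of \eqref{potential} are non-decreasing for $q\ge\rho$, so the infimum may be taken over all $q\ge0$. Hence
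\begin{align}\label{Phi}
n\inf_{q\in[0,\rho]}\ipot(q,\lambda,\rho)=a(\rho)-\Phi\,,\quad\text{where}\quad a(q)\equiv\frac{\lambda nq^2}4\,,\quad\Phi\equiv\sup_{q\ge0}\{n\psi(\lambda q)-a(q)\}\,.
\end{align}

For the matrix channel we take
\begin{align*}
w(\bx)\equiv\sqrt{\frac\lambda n}\,\Big((x_ix_j)_{i<j},\,(x_i^2/\sqrt2)_i\Big)\,,\qquad\text{so that}\qquad w(\bx)\cdot w(\bx')=\frac\lambda{2n}(\bx\cdot\bx')^2\,.
\end{align*}
The output $w(\bX)+\bG$ consists of $\bW$ and $n$ diagonal observations with independent noise. By the chain rule and \eqref{ID}, the diagonal raises the mutual information by an amount between $0$ and $\frac\lambda4\EE[X^4]\le\kappa/4$. The difference $\frac12\EE\|w(\bX)\|^2-a(\rho)=\frac\lambda4{\rm Var}(X^2)$ also lies in $[0,\kappa/4]$. So \eqref{ID} and \eqref{Phi} give
\begin{align}\label{reduction}
\Big|I(\bX;\bW)-n\inf_{q\in[0,\rho]}\ipot(q,\lambda,\rho)-\big(\Phi-D(w)\big)\Big|\le\frac\kappa4\,.
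\end{align}
It remains to compare $D(w)$ with $\Phi$.

\subsection{Fundamental comparison.}

The next lemma is a special case of Kahane's inequality \cite{Kahane}. We include its standard proof.

\begin{lemma}[Kahane's convexity inequality]\label{lem:kahane}
Let $f(z)=z\ln z$, or $f(z)=-z^s$ with $s\in(0,1]$. If $u(\bx)\cdot u(\bx')\ge v(\bx)\cdot v(\bx')$ for all $\bx,\bx'$, then $\EE f(\cZ_u(\mu))\ge\EE f(\cZ_v(\mu))$.
\end{lemma}
\begin{proof}
Set $u_t\equiv(\sqrt t\,u,\sqrt{1-t}\,v)$ and $\cZ_t\equiv\cZ_{u_t}(\mu)$, and let $e_t(\bx)$ be the integrand of $\cZ_t$. For $t\in(0,1)$, gaussian integration by parts gives
\begin{align*}
\frac d{dt}\EE f(\cZ_t)&=\int d\mu(\bx)\,\EE\big[f'(\cZ_t)\,e_t(\bx)\,\dot u_t(\bx)\cdot(\bG-u_t(\bx))\big]\\
&=\iint d\mu(\bx)\,d\mu(\bx')\;\dot u_t(\bx)\cdot u_t(\bx')\;\EE\big[f''(\cZ_t)\,e_t(\bx)\,e_t(\bx')\big]\,.
\end{align*}
This is non-negative, since $f''\ge0$ and $2\dot u_t(\bx)\cdot u_t(\bx')=u(\bx)\cdot u(\bx')-v(\bx)\cdot v(\bx')$. The quantities $e_t$, $\cZ_t$ and $1/\cZ_t$ are at most $Ce^{C\|\bG\|}$ uniformly in $t$ and $\bx$. This justifies the computation, as well as continuity at $t=0$ and $t=1$.
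\end{proof}

Fix $q\ge0$. By \eqref{square}, the maps $u(\bx)=(w(\bx),\sqrt{2a(q)})$ and $v_q(\bx)\equiv\sqrt{\lambda q}\,\bx$ satisfy the hypothesis of the lemma. The constant coordinate of $u$ contributes an independent log-normal factor, so
\begin{align}\label{comparison}
\EE f\big(\Lambda_{a(q)}\,\cZ_w(\mu)\big)\ge\EE f\big(\cZ_{v_q}(\mu)\big)\,.
\end{align}

\subsection{Upper bound: the function $z\ln z$.}

\begin{proposition}[Upper bound on the mutual information]\label{prop:upper}
We have $D(w)\ge\Phi$.
\end{proposition}
\begin{proof}
Take $\mu=P$ and $f(z)=z\ln z$ in \eqref{comparison}. The functional $A\mapsto\EE[A\ln A]$ is additive over independent factors of mean one, and $\cZ_{v_q}(P)=\prod_iL_{\lambda q}(G_i)$. So \eqref{comparison} reads $a(q)+D(w)\ge n\psi(\lambda q)$.
\end{proof}

\subsection{Lower bound: the function $-z^s$.}

We first bound the cost of replacing the logarithm by a small power in one scalar channel.

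\begin{lemma}[Scalar moment]\label{lem:scalar}
If $s\in(0,1]$, $r\ge0$ and $srS^2\le1$, then
$$\ln\EE[L_r(Z)^{1+s}]\le s\psi(r)+s^2\rho\,r(1+rS^2)\,.$$
\end{lemma}
\begin{proof}
The function $h(z)\equiv z^{1+s}-sz\ln z-s^2\ln z$ is convex on $(0,\infty)$, because
$$\frac zs\,h''(z)=(1+s)z^s-1+\frac sz\ge s\Big(\ln z+\frac1z\Big)>0\,.$$
Set $b\equiv rX^2/2$, so that $s(1+s)b\le2sb\le1$. Apply Jensen's inequality to the integral defining $L_r$, then \eqref{lognormal}, then the bound $e^y\le1+y+y^2$ on $[0,1]$:
\begin{align*}
\EE\,h(L_r(Z))\le\EE\big[e^{s(1+s)b}-sb+s^2b\big]\le1+s^2\,\EE[2b+4b^2]\le1+s^2\rho\,r(1+rS^2)\,.
\end{align*}
The left side is at least $\EE[L_r(Z)^{1+s}]-s\psi(r)$, since $\EE\ln L_r(Z)\le\ln\EE L_r(Z)=0$. We conclude with $\ln(1+y)\le y$.
\end{proof}

\begin{proposition}[Lower bound on the mutual information]\label{prop:lower}
If $k\ge2$ and $0<s\le1/(1+\kappa)$, then
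$$D(w)\le\Phi+\frac{3\kappa}2+\frac{\ln(2k+1)}s+sk\kappa(1+\kappa)\,.$$
\end{proposition}
\begin{proof}
We start by linearizing the signal term in the second form of \eqref{twoforms}. Consider the grid $\cM\equiv\{jS/n:j\in\mathbb Z,\,|j|\le k\}$, which has at most $2k+1$ points. Since $|\bx\cdot\bX|\le S\|\bX\|_1$, for every $\bx$ there is an $m\in\cM$ with $|\bx\cdot\bX-nm|\le S(1+(\|\bX\|_1-k)_+)$. For this $m$, the identity \eqref{square} gives
\begin{align*}
w(\bx)\cdot w(\bX)\le\lambda m\,\bx\cdot\bX-2a(m)+R\,,\qquad R\equiv\frac{\lambda S^2}n\Big(1+(\|\bX\|_1-k)_+^2\Big)\,.
\end{align*}
The mean and the variance of $\|\bX\|_1$ are both at most $k$, so $\EE R\le\lambda S^2(1+k)/n\le3\kappa/2$. With $d\mu_m(\bx)\equiv e^{\lambda m\,\bx\cdot\bX}dP(\bx)$ we obtain
\begin{align*}
\cZ_w\big(e^{w(\cdot)\cdot w(\bX)}P\big)\le e^R\sum_{m\in\cM}e^{-2a(m)}\cZ_w(\mu_m)\,.
\end{align*}
For positive variables, $\EE\ln A\le\frac1s\ln\EE[A^s]$ and $(\sum_mA_m)^s\le\sum_mA_m^s$. Therefore
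\begin{align}\label{fractional}
D(w)\le\frac{3\kappa}2+\frac1s\ln\sum_{m\in\cM}e^{-2sa(m)}\,\EE\big[\cZ_w(\mu_m)^s\big]\,.
\end{align}

Now fix $m\in\cM$, write $m=\sigma q$ with $q=|m|$ and $\sigma=\pm1$, and set $r\equiv\lambda q$. Apply \eqref{comparison} conditionally on $\bX$, with $\mu=\mu_m$ and $f(z)=-z^s$, and then average over $\bX$. We have $\EE[\Lambda_a^s]\ge e^{-sa}$ by \eqref{lognormal}, and $\cZ_{v_q}(\mu_m)=\prod_iL_r(G_i+\sigma\sqrt rX_i)$ has i.i.d.\ factors. Hence
\begin{align*}
\EE\big[\cZ_w(\mu_m)^s\big]\le e^{sa(q)}\Big(\EE\big[L_r(Z+\sigma\sqrt rX)^s\big]\Big)^n\,.
\end{align*}
The variable $Z+\sigma\sqrt rX$ has the law of $\sigma(Z+\sqrt rX)$, and $L_r$ is the likelihood ratio of $Z+\sqrt rX$. H\"older's inequality and the symmetry of $Z$ then remove the sign:
\begin{align*}
\EE\big[L_r(Z+\sigma\sqrt rX)^s\big]=\EE\big[L_r(Z)\,L_r(\sigma Z)^s\big]\le\EE\big[L_r(Z)^{1+s}\big]\,.
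\end{align*}
Finally $q\le S\rho$, so $r\le rS^2\le\kappa$ and lemma~\ref{lem:scalar} applies. Each term of the sum in \eqref{fractional} is thus at most
\begin{align*}
\exp\big\{s\big(n\psi(\lambda q)-a(q)\big)+s^2k\kappa(1+\kappa)\big\}\le\exp\big\{s\Phi+s^2k\kappa(1+\kappa)\big\}\,,
\end{align*}
which proves the claim.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:general}]
Choose $s=(1+\kappa)^{-1}\sqrt{(\ln k)/k}$. For $k\ge2$ we have $2k+1\le k^3$, so propositions~\ref{prop:upper} and~\ref{prop:lower} give
$$0\le D(w)-\Phi\le\frac{3\kappa}2+(3+4\kappa)\sqrt{k\ln k}\,.$$
Insert this in \eqref{reduction} and use $k\ln k\ge1$.
\end{proof}

\section{Proof of corollary~\ref{cor:mmse}}\label{app:corollary}

Set $\ell\equiv|\ln\rho|$. We first show that, for each $\theta\ge0$,
\begin{align}\label{scalarlimit}
J_n(\theta)\equiv\frac1{\rho\ell}\,I_n(X;\sqrt{2\theta\ell}\,X+Z)\to\EE\min(\theta\xi^2,1)\,.
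\end{align}
Let $\nu_x\equiv\mathcal N(\sqrt{2\theta\ell}\,x,1)$, and let $\nu\equiv\int dP_X(x)\,\nu_x$ be the law of the output. The mutual information equals $(1-\rho)\KL(\nu_0\|\nu)+\rho\,\EE\KL(\nu_\xi\|\nu)$. From $\nu\ge(1-\rho)\nu_0$ and $\nu\ge\rho\,p_X(\{x\})\,\nu_x$ we get
\begin{align*}
\KL(\nu_x\|\nu)\le\min\big\{\theta x^2\ell-\ln(1-\rho),\ \ell-\ln p_X(\{x\})\big\}\,.
\end{align*}
In particular $\KL(\nu_0\|\nu)=O(\rho)$, and the upper bound in \eqref{scalarlimit} follows.

For the lower bound, suppose that $\theta x^2>0$ and fix $c\in(0,1)$. The set $A\equiv\{y:y^2>2c\theta x^2\ell\}$ satisfies $\nu_x(A)\to1$ and $\nu(A)\le\rho+2\rho^{c\theta x^2}$. By data processing,
\begin{align*}
\KL(\nu_x\|\nu)\ge\nu_x(A)\ln\frac1{\nu(A)}-\ln2\ge\big(\min(c\theta x^2,1)-o(1)\big)\,\ell\,.
\end{align*}
Averaging over $x\sim p_X$ and letting $c\to1$ proves \eqref{scalarlimit}.

The functions $J_n$ are non-decreasing and their limit is continuous, so the convergence is uniform on $[0,2\gamma]$. In the regime \eqref{regime},
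$$\frac1{\rho\ell}\,\ipot(t\rho,\lambda,\rho)=\gamma(1-t)^2+J_n(2\gamma t)\,,$$
and the limit of the mutual information follows from theorem~\ref{thm:main}.

The I-MMSE relation \cite{GSV} states that $\frac d{d\lambda}I(\bX;\bW)={\rm MMSE}_n/(2n)$, and this quantity is non-increasing in $\lambda$. So $I(\bX;\bW)/(n\rho\ell)$ is a concave function of $\gamma$ with derivative $2(n\rho)^{-2}\,{\rm MMSE}_n$. When concave functions converge pointwise, their derivatives converge at every point where the limit is differentiable. This gives the limit of the MMSE.

Finally, if $\xi^2=1$, the expression minimized in $\cI(\gamma)$ equals $\min\{\gamma(1+t^2),\,1+\gamma(1-t)^2\}$. Its minimum over $t\in[0,1]$ is $\min(\gamma,1)$. \qed

\end{document}
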